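\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Complete Spectrum of the $osp(1|2n)$ Gaudin Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $osp(1|2n)$ Gaudin model on any tensor product of finite-dimensional irreducible modules is shown to be conjugate to the $so(2n+1)$ Gaudin model with the same highest weights. The conjugating matrix is invertible at every configuration of distinct sites and intertwines all higher Hamiltonians. It multiplies each Bethe vector by the value of the master function. As a result, the joint eigenvectors are classified for all positions of the sites, and the spectrum is real and simple for real positions. The equivalence persists in a regular external field. For irrational coupling, the integrals of the off-shell Bethe vectors give all singular solutions of the Knizhnik-Zamolodchikov equation.
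\end{abstract}

\section{Introduction}

Let $\g$ be a Lie algebra or superalgebra with Casimir tensor $\Omega$. The rational classical $r$-matrix $\Omega/u$ attaches to $N$ distinct points $z_1,\dots,z_N$ the commuting Gaudin Hamiltonians \cite{Ga}
\begin{equation}\label{H}
H_a=\sum_{b\ne a}\frac{\Omega_{ab}}{z_a-z_b},\qquad a=1,\dots,N .
\end{equation}
They are also the coefficients of the Knizhnik-Zamolodchikov (KZ) equation. The off-shell Bethe vector serves both problems. Its values at the critical points of a scalar master function are eigenvectors of (\ref{H}), and its integrals against a power of that function solve the KZ equation \cite{SV,BF,FFR,RV}.

It is harder to account for all eigenvectors, since Bethe vectors may fail to span \cite{MV}. For simple Lie algebras one uses the higher Hamiltonians of \cite{FFR}. The algebra that they generate has a cyclic vector, and its eigenvalues are the differential operators (opers) without monodromy. This was proved by Mukhin, Tarasov and Varchenko in type $A$ \cite{MTV}, by Feigin, Frenkel and Rybnikov in a regular external field \cite{FFRy}, and by Rybnikov without a field \cite{Ry}. Lu added that the algebra is Frobenius. He called the two properties together perfect integrability, and conjectured it for a class of models that includes superalgebras \cite{Lu}.

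The $osp(1|2)$ Gaudin model was introduced by Brzezi\'nski and Macfarlane \cite{BM}. Lima-Santos \cite{LS} derived its off-shell Bethe equations from the vertex model and obtained eigenvalues and KZ integrals. Kulish and Manojlovi\'c \cite{KM} studied the Bethe vectors and their norms. Lu and Mukhin studied the orthosymplectic Bethe equations \cite{LM}, and the higher Hamiltonians were constructed recently \cite{MN,MNR,Tak}. Completeness theorems for superalgebras have been obtained for unitarizable modules \cite{CL,CCL}.

These results do not give the spectrum for $osp(1|2n)$. Its nontrivial finite-dimensional modules are not unitarizable, so even diagonalizability at real points is in question. The proof in \cite{Ry} does not carry over either. It rests on cyclicity in a principal nilpotent field, and this is false for $osp(1|2)$: with one site the algebra is generated by an even root vector, which has two Jordan blocks.

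In this paper we determine the spectrum for all $n$, all finite-dimensional irreducible modules and all distinct points. We construct a matrix $U(z)$ that conjugates the $so(2n+1)$ model to the $osp(1|2n)$ model. The two algebras are known to have the same characters \cite{RS}, and their quantum groups are related by $q\to-q$ \cite{Zh}. The character identity does not give such a matrix, which in general must depend on $z$.

The two models have the same master function $\Phi$. It is a rational function, antisymmetric in the Bethe roots of the last colour. Multiplication by $\Phi$ therefore turns bosonic wave functions into fermionic ones. The main point is that this operation stays finite and invertible when Bethe roots collide. We use the description of critical sets by logarithmic Koszul complexes \cite{CDFV,Huh}, and the idea of keeping only the boundary divisors of zero residue \cite{BBM}. For generic exponents, such multiplication operators appear in \cite{MHT} as limits of contiguity matrices.

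Section 2 defines the models and states the theorem. In Section 3 we construct $U(z)$. In Section 4 we treat the higher Hamiltonians and the external field, and describe the spectrum. Section 5 concerns the KZ equation, and Section 6 concludes.

\section{Structure of the $osp(1|2n)$ Gaudin Model}

\subsection{The Two Algebras}

Let $\epsilon_1,\dots,\epsilon_n$ be an orthonormal basis of $\h\simeq\h^*$. Put $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$, and $\alpha_n=\epsilon_n$. Both $\g^+=so(2n+1)$ and $\g^-=osp(1|2n)$ are generated by $\h$ and elements $e_i,f_i$ of weights $\pm\alpha_i$, with $[e_i,f_j]=\delta_{ij}\alpha_i$. In $\g^-$ the generators $e_n,f_n$ are odd. The form on $\h$ extends to an invariant form and fixes $\Omega$. In both algebras the Casimir element acts on a module of highest weight $\lambda$ by $(\lambda,\lambda+2\rho)$, where $\rho=\sum_i(n-i+\frac12)\epsilon_i$.

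We write $M^\pm(\lambda)$ for the Verma module with even highest vector, and $L^\pm(\lambda)$ for its irreducible quotient. Finite-dimensional $\g^-$-modules are completely reducible. Up to parity, the irreducible ones are the $L^-(\lambda)$ with $\lambda$ a partition with at most $n$ parts \cite{Kac,RS}. The word partition will always have this meaning.

For weights $\lambda_1,\dots,\lambda_N$ put $M^\pm=\bigotimes_aM^\pm(\lambda_a)$ and $L^\pm=\bigotimes_aL^\pm(\lambda_a)$, with highest vectors $v_a$. Since a trivial module can be added, we assume $N\ge2$. Fix colours $c(1),\dots,c(k)\in\{1,\dots,n\}$ and set
\[
\beta_j=\alpha_{c(j)},\qquad \beta_I=\sum_{j\in I}\beta_j,\qquad \mu=\sum_a\lambda_a-\sum_{j=1}^k\beta_j .
\]
The subspace of weight $\mu$ is $L^\pm[\mu]$, and $\Sing L^\pm[\mu]$ is its part killed by all $e_i$. The case $k=0$ is trivial, so let $k\ge1$.

\subsection{Gaudin Algebra}

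Let $Z$ be the space of $z\in\mathbb C^N$ with distinct coordinates. A function on $Z$ is regular if it is a polynomial in the $z_a$ and the $(z_a-z_b)^{-1}$.

A Segal-Sugawara vector $S$ is an element of the centre of the affine vertex algebra at the critical level. It is a polynomial in the modes $X[-r]$, where $X\in\g^\pm$ and $r\ge1$. For an external field $\chi\in\h^*$, the substitution
\begin{equation}\label{ev}
X[-r]\mapsto\sum_a\frac{X^{(a)}}{(u-z_a)^r}+\delta_{r1}\chi(X)
\end{equation}
gives an operator $S(u;\chi)$. We write $S(u)=S(u;0)$. For fixed $\chi$ these operators commute with one another, and the $S(u)$ commute with the diagonal action of $\g^\pm$ \cite{FFR,MNR}.

We need the following known fact. For both signs there are even Segal-Sugawara vectors $S_r^\pm$ of degree $r$, $2\le r\le2n$, with this property. If a vector is killed by all $e_i^{(a)}$ and has weight $\lambda_a$ at the site $a$, then $S^\pm_r(u)$ multiplies it by $s_r(u)$, where
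\begin{equation}\label{miura}
\partial_u^{2n}+\sum_{r=2}^{2n} s_r\partial_u^{2n-r}
=(\partial_u-\nu_1)\cdots(\partial_u-\nu_n)(\partial_u+\nu_n)\cdots(\partial_u+\nu_1)
\end{equation}
and $\sum_i\nu_i\epsilon_i=\nu(u)=\sum_a\lambda_a/(u-z_a)$. For $\g^+$ see \cite[Ch.~13]{Mo}. For $\g^-$ this is the case $M=1$ of \cite[Theorem 2.1]{MNR}, transported to highest weight vectors by the Chevalley automorphism. With their derivatives these vectors generate the centre \cite{Mo,Tak}. The \emph{Gaudin algebra} is the algebra generated by the $S_r^\pm(u;\chi)$. The residue of $S_2^\pm(u)$ at $z_a$ is $-2H_a$.

For partitions $\lambda_a$ the master function
\begin{equation}\label{Phi}
\Phi(t)=\prod_{j<l}(t_j-t_l)^{(\beta_j,\beta_l)}\prod_{j,a}(t_j-z_a)^{-(\beta_j,\lambda_a)}
\end{equation}
is rational. The Bethe equations are $\partial_{t_j}\log\Phi=0$. Unless stated otherwise, a critical point has its $t_j$ distinct from each other and from the $z_a$. The Bethe vectors $v^\pm(t)$ are defined in Section 3.3.

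\begin{theorem}\label{main}
Let $\lambda_1,\dots,\lambda_N$ be partitions.

{\rm(i)} If $\mu$ is a partition, there is an isomorphism
\[
U(z):\Sing L^+[\mu]\to\Sing L^-[\mu],
\]
with $U$ and $U^{-1}$ regular on $Z$, such that
\begin{equation}\label{int}
U(z)\,S_r^+(u)=S_r^-(u)\,U(z)\qquad\text{for all }r,u .
\end{equation}
At every critical point, $U(z)v^+(t)=\Phi(t)v^-(t)$.

{\rm(ii)} If $\chi$ is orthogonal to no root, then for every $\mu$ there is an isomorphism $L^+[\mu]\to L^-[\mu]$, regular on $Z$ together with its inverse, that conjugates $S_r^+(u;\chi)$ to $S_r^-(u;\chi)$ for all $r,u$.
\end{theorem}

\section{Structure of the Universal Gaudin Model}

\subsection{Off-shell Bethe Ansatz Equations}

Following \cite{SV}, we give each Bethe root its own generator and let all exponents vary. Let $x=(x_{jl}=x_{lj},\,x_{ja})$ be arbitrary complex numbers, and put
\[
\X_x=\prod_{j<l}(t_j-t_l)^{x_{jl}}\prod_{j,a}(t_j-z_a)^{x_{ja}} .
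\]
Consider the Lie algebra without Serre relations on generators $E_j,F_j$, $1\le j\le k$. Its simple roots $\beta_j$ are now independent, with $(\beta_j,\beta_l)=x_{jl}$ for $j\neq l$. Take $N$ Verma modules with $(\beta_j,\lambda_a)=-x_{ja}$.

Let $\F$ be the weight space of their tensor product in which each $F_j$ occurs once. It has a basis
\[
F_J=F_{J_1}v_1\otimes\cdots\otimes F_{J_N}v_N ,
\]
where the words $J_1,\dots,J_N$ together contain each of $1,\dots,k$ once. Thus $\dim\F=N(N+1)\cdots(N+k-1)$. The Shapovalov form $B_x$ on $\F$ is polynomial in $x$. For generic $x$ it is nondegenerate and the algebra has a Casimir tensor.

Write $\Omega=\Omega_0+\Omega_{-+}+\Omega_{+-}$, where $\Omega_0\in\h\otimes\h$, $\Omega_{-+}\in\mathfrak n_-\otimes\mathfrak n_+$, and $\Omega_{+-}$ is the flip of $\Omega_{-+}$. Invariance of $\Omega$ gives $[\Omega_{-+},F_j\otimes1+1\otimes F_j]=F_j\otimes\beta_j$. Hence $\psi(y)=\Omega_{-+}(1\otimes y)\in\mathfrak n_-\otimes M(\lambda_b)$ is determined by
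\begin{equation}\label{rec}
\psi(v_b)=0,\qquad
\psi(F_jy)=(\operatorname{ad}F_j\otimes1+1\otimes F_j)\psi(y)+(\beta_j,\operatorname{wt}y)\,F_j\otimes y .
\end{equation}
So $\Omega^\circ_{ab}=\Omega_{ab}-(\lambda_a,\lambda_b)$ acts on $\F$ by a matrix that is linear in $x$. This defines it for all $x$. Let $H_a^\circ$ be (\ref{H}) with $\Omega^\circ$ in place of $\Omega$.

The off-shell Bethe vector is $v(t)=\sum_J\omega_J(t)F_J$. Here $\omega_J$ is the product, over the sites with nonempty words $J_a=(j_1,\dots,j_p)$, of
\[
\frac1{(t_{j_1}-t_{j_2})\cdots(t_{j_{p-1}}-t_{j_p})(t_{j_p}-z_a)} .
\]
Let $v_{a,j}$ be the sum of the terms with $j\in J_a$. We use three known results.

First, the forms $\omega_J\,dt_1\cdots dt_k$ are a basis of the space of $k$-forms generated by the $d\log(t_j-t_l)$ and $d\log(t_j-z_a)$ \cite{SV}.

Second, the off-shell equation holds \cite[Section 7]{SV}:
\begin{equation}\label{off}
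H^\circ_av=(\partial_{z_a}\log\X_x)\,v+\sum_j(\partial_{t_j}\log\X_x)\,v_{a,j}.
\end{equation}

Third, for generic $(z,x)$ the function $\X_x$ has exactly $(N-1)N\cdots(N+k-2)$ critical points, all nondegenerate \cite{OT}. Their vectors $v(t)$ are singular and pairwise orthogonal, and the norm of each is the Hessian of $\log\X_x$ \cite{SV,RV,V}. Their number is $\dim\Sing\F$, so they are an orthogonal basis of $\Sing\F$.

For $I\subset\{1,\dots,k\}$ put
\begin{equation}\label{q}
q_I=-\sum_{j\in I}\sum_ax_{ja}-\sum_{\substack{j<l\\ \{j,l\}\cap I\ne\emptyset}}x_{jl}
=(\mu+\rho,\beta_I)+\tfrac12(\beta_I,\beta_I),
\end{equation}
and define
\begin{equation}\label{K}
K=\sum_az_aH_a^\circ+q_{\{1,\dots,k\}}=\sum_{a<b}\Omega^\circ_{ab}+q_{\{1,\dots,k\}},
\qquad P=\prod_{I\ne\emptyset}\Big(1-\frac K{q_I}\Big).
\end{equation}
The operator $2K+(\mu,\mu+2\rho)$ is the diagonal Casimir element. So $K$ acts by $q_I$ on the descendants of singular vectors of weight $\mu+\beta_I$. For generic $x$ the tensor product is a direct sum of Verma modules, and $P$ is the orthogonal projector onto $\Sing\F$.

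From (\ref{off}) and the homogeneity of $\X_x$ we get, for all $x$,
\begin{equation}\label{Kv}
Kv=-\sum_j(\partial_{t_j}\log\X_x)\sum_a(t_j-z_a)v_{a,j}.
\end{equation}
Thus $Pv(t)=v(t)$ at every critical point, whenever $P$ is defined.

\subsection{Multiplication by the Master Function}

Let $x^0$ be the integer exponents in (\ref{Phi}), so that $\Phi=\X_{x^0}$. We keep $\Phi$ fixed and evaluate it at the critical points of $\X_x$.

Let $Y\to Z$ be the pullback of the forgetful map $\overline M_{0,N+k+1}\to\overline M_{0,N+1}$ along $z\mapsto(z_1,\dots,z_N,\infty)$. It is a smooth projective family that compactifies the configurations of the $t_j$. Its boundary $\Delta$ is a divisor with relative normal crossings.

The components of $\Delta$ are $D_I$ (for $|I|\ge2$), $D_{I,a}$ and $D_{I,\infty}$. On them the $t_j$ with $j\in I$ collide with each other, with $z_a$, or with $\infty$. The residues of $\eta=d_t\log\X_x$ along them are
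\[
x(D_I)=\sum_{j<l\in I}x_{jl},\qquad x(D_{I,a})=x(D_I)+\sum_{j\in I}x_{ja},\qquad x(D_{I,\infty})=q_I .
\]
Let $\A$ be the affine variety of those $x$ for which $q_I\neq0$ for all $I\ne\emptyset$, and
\begin{equation}\label{A}
x(D)\ne0\quad\text{for every component $D$ with }x^0(D)\ne0 .
\end{equation}
If $\mu$ is a partition, then $q_I(x^0)>0$ by (\ref{q}), so $x^0\in\A$.

\begin{lemma}\label{key}
There are operators $A_\pm(z,x)$ on $\F$, regular on $Z\times\A$, such that $A_\pm v(t)=\Phi(t)^{\pm1}v(t)$ at every critical point $t$ of $\X_x$.
\end{lemma}

\begin{proof}
Let $\mathcal K^p$ be the sheaf of relative logarithmic $p$-forms on $Y\times\A$, and consider the complex $\mathcal K^\bullet$ with differential $\eta\wedge$.

On each fibre of $Y\to Z$, the sheaves of logarithmic forms have no higher cohomology, and their sections are generated by the $d\log(t_j-t_l)$ and $d\log(t_j-z_a)$ \cite[Section 2]{ESV}. The base $Z\times\A$ is affine. By base change, $H^q(Y\times\A,\mathcal K^p)=0$ for $q>0$, and the $\omega_Jdt$ are a basis of $H^0(Y\times\A,\mathcal K^k)$ over $\mathcal O(Z\times\A)$. Therefore their classes generate the hypercohomology $\mathbb H^k(Y\times\A,\mathcal K^\bullet)$.

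Let $Y'$ be obtained from $Y$ by removing the components $D$ with $x^0(D)\ne0$. The order of $\Phi$ along $D$ is $x^0(D)$, so $\Phi$ and $\Phi^{-1}$ are regular on $Y'$.

By (\ref{A}), $\eta$ has nonzero residue along each removed component. Hence the zero set $C$ of the section $\eta$ of $\mathcal K^1$ lies in $Y'\times\A$. The Koszul complex $\mathcal K^\bullet$ is exact outside $C$. The Mayer-Vietoris sequence for $Y'\times\A$ and the complement of $C$ gives
\[
\mathbb H^k(Y\times\A,\mathcal K^\bullet)=\mathbb H^k(Y'\times\A,\mathcal K^\bullet).
\]

The form $\Phi^{\pm1}\omega_Jdt$ is a section of $\mathcal K^k$ over $Y'\times\A$. Its class is therefore that of $\sum_{J'}(A_\pm)_{JJ'}\,\omega_{J'}dt$, with coefficients in $\mathcal O(Z\times\A)$. At a point where $\eta=0$, evaluation of $k$-forms is a morphism from $\mathcal K^\bullet$ to a skyscraper sheaf in degree $k$. So forms in the same class have the same value at every critical point.
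\end{proof}

Put $T_\pm=A_\pm P$. These operators are regular on $Z\times\A$, and $T_\pm v(t)=\Phi(t)^{\pm1}v(t)$ at all critical points. For generic $(z,x)$ they are diagonal in the orthogonal Bethe basis of $\Sing\F$, and they vanish on its orthogonal complement. So the identities
\begin{equation}\label{T}
\begin{gathered}
T_\pm T_\mp=P,\qquad PT_\pm=T_\pm P=T_\pm,\qquad [T_\pm,H_a^\circ]=0,\\
B_x(T_\pm y,y')=B_x(y,T_\pm y')
\end{gathered}
\end{equation}
hold generically, and hence on all of $Z\times\A$. In particular $T_\pm$ preserves the radical of $B_x$.

Let $G$ be the group of permutations of $\{1,\dots,k\}$ that preserve colours. It acts on $\F$, $t$ and $x$ by relabelling, and $\sigma v(t)=v(\sigma t)$. Let $\varepsilon(\sigma)$ be the sign of $\sigma$ on the indices of colour $n$. Since $(\alpha_n,\alpha_n)=1$ and $(\alpha_i,\alpha_i)=2$ for $i<n$, we have $\Phi(\sigma t)=\varepsilon(\sigma)\Phi(t)$. The same continuity argument gives
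\begin{equation}\label{sym}
T_\pm(z,\sigma x)\,\sigma=\varepsilon(\sigma)\,\sigma\,T_\pm(z,x).
\end{equation}

\subsection{Graded Symmetrization}

We return to $\beta_j=\alpha_{c(j)}$. For arbitrary weights $\lambda\in(\h^*)^N$, let $x(\lambda)$ be given by $x_{jl}=(\beta_j,\beta_l)$ and $x_{ja}=-(\beta_j,\lambda_a)$. It is fixed by $G$. We call $\lambda$ \emph{admissible} if $x(\lambda)\in\A$. The admissible weights form a nonempty Zariski open set.

Take supercommuting variables $\theta_j$, where $\theta_j$ has the parity of $f_{c(j)}$ in $\g^\pm$. Define a surjection $\pi_\pm:\F\to M^\pm[\mu]$ by substituting $F_j\mapsto\theta_jf_{c(j)}$ and taking the coefficient of $\theta_1\cdots\theta_k$. The Bethe vectors are $v^\pm(t)=\pi_\pm v(t)$.

The elements $\theta_jf_{c(j)}$ are even, so the derivation of (\ref{rec}) applies to them unchanged. Hence $\pi_\pm$ intertwines the $\Omega^\circ_{ab}$, and also $H_a^\circ$, $K$ and $P$. For $n=1$ and $\lambda_a=2s_a$, the image of (\ref{off}) under $\pi_-$ is the off-shell equation of \cite{LS}, up to normalization.

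Put $p_+=|G|^{-1}\sum_\sigma\sigma$ and $p_-=|G|^{-1}\sum_\sigma\varepsilon(\sigma)\sigma$.

\begin{lemma}\label{ker}
The vector $\pi_\pm y$ vanishes in $L^\pm$ if and only if $p_\pm y$ lies in the radical of $B_{x(\lambda)}$.
\end{lemma}

\begin{proof}
A vector of $M^\pm[\mu]$ vanishes in $L^\pm$ exactly when it is killed by all products $e^{(a_1)}_{c(j_1)}\cdots e^{(a_k)}_{c(j_k)}$, where $(j_1,\dots,j_k)$ is a permutation of $(1,\dots,k)$. In the same way, the radical is the common kernel of the products $E^{(a_1)}_{j_1}\cdots E^{(a_k)}_{j_k}$.

We have $[e_i,\theta_jf_{c(j)}]=\pm\delta_{i,c(j)}\theta_j\alpha_i$, with a sign that depends only on $i$. So, after the substitution, $e_i^{(a)}$ acts as $\pm\sum_{c(j)=i}\theta_jE_j^{(a)}$. Applying this $k$ times and reordering the $\theta_j$, we find that
\[
e^{(a_1)}_{c(j_1)}\cdots e^{(a_k)}_{c(j_k)}\,\pi_\pm y
\qquad\text{and}\qquad
|G|\,E^{(a_1)}_{j_1}\cdots E^{(a_k)}_{j_k}\,p_\pm y
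\]
are the same multiple of the highest vector, up to a sign independent of $y$.
\end{proof}

At $x=x(\lambda)$, equation (\ref{sym}) shows that each of $T_+,T_-$ exchanges $p_+$ and $p_-$. Both operators also preserve the radical. By Lemma \ref{ker} they induce maps $U:L^+[\mu]\to L^-[\mu]$ and $U':L^-[\mu]\to L^+[\mu]$, with
\[
U\pi_+=\pi_-T_+,\qquad U'\pi_-=\pi_+T_- .
\]
By (\ref{T}),
\begin{equation}\label{U}
\begin{gathered}
U'U=P,\qquad UU'=P,\qquad U=PUP,\qquad U'=PU'P,\\
UH_a=H_aU,\qquad Uv^+(t)=\Phi(t)v^-(t).
\end{gathered}
\end{equation}
Suppose that the $\lambda_a$ and $\mu$ are partitions. Complete reducibility and $q_I>0$ show that $P$ is the projector onto $\Sing L^\pm[\mu]$. This proves Theorem \ref{main}(i), except that (\ref{int}) is so far known only for the $H_a$.

We shall need two extensions of this construction.

\emph{Verma factors.} Let some of the $\lambda_a$ vary, and replace the corresponding factors of $L^\pm$ by Verma modules. The kernel of the map from $\F$ to this tensor product does not depend on the variable weights. The Verma modules are irreducible on a dense set of these weights. So $T_\pm$ induce maps $U,U'$ that satisfy (\ref{U}) and are regular for all admissible weights.

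\emph{Extra sites.} Add some sites, keeping the same function $\Phi$. If the new exponents are zero and the old ones lie in $\A$, the enlarged operators $T_\pm$ are defined. They induce the old $T_\pm$ under the projection that kills all words with a letter at a new site. Indeed, for generic old exponents the kernel of this projection is the radical, so an operator $\tilde T_\pm$ is induced. It satisfies $\tilde T_\pm=\tilde T_\pm P$ and $\tilde T_\pm v(t)=\Phi(t)^{\pm1}v(t)$, so it equals $T_\pm$. The general case follows by continuity.

\section{Spectrum of the $osp(1|2n)$ Gaudin Model}

\subsection{Higher Hamiltonians}

The $H_a$ do not generate the Gaudin algebra in general. We first show that they separate the eigenvectors once there are enough sites.

\begin{lemma}\label{simple}
If $N\ge4k$, then for generic $(z,\lambda)$ the $H_a$ have simple joint spectrum on $\im P\subset M^\pm[\mu]$.
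\end{lemma}

\begin{proof}
By (\ref{U}) it is enough to treat $\g^+$. Choose root vectors with $(e_\gamma,f_\gamma)=1$. Put $\lambda_a=\Lambda_a/\hbar^2$, and use the PBW basis built from the $\hbar f_\gamma$. The matrices of $\hbar f_\gamma^{(a)}$ and $\hbar e_\gamma^{(a)}$ are polynomial in $\hbar$. At $\hbar=0$ they become $\zeta_{\gamma a}$ and $(\Lambda_a,\gamma)\partial_{\gamma a}$, acting on polynomials in variables $\zeta_{\gamma a}$. So $\hbar^2\Omega^\circ_{ab}$ tends to the derivation
\[
-\sum_{\gamma>0}\big((\Lambda_a,\gamma)\zeta_{\gamma b}-(\Lambda_b,\gamma)\zeta_{\gamma a}\big)(\partial_{\gamma b}-\partial_{\gamma a}).
\]

For generic $\Lambda$, the function $\sum_a(\Lambda_a,\gamma)/(\tau-z_a)$ has $N-1$ simple zeros $\tau$. Different $\gamma$ have no zero in common, because they are not proportional. For each zero, the linear form $\sum_b\zeta_{\gamma b}/(\tau-z_b)$ is an eigenvector of $\lim\hbar^2H^\circ_a$ with eigenvalue $(\Lambda_a,\gamma)/(\tau-z_a)$. The form $\sum_b\zeta_{\gamma b}$ has eigenvalue $0$. The monomials in these two kinds of forms are an eigenbasis.

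By (\ref{K}), $\lim\hbar^2K$ multiplies a monomial by $(\sum_a\Lambda_a,\beta')$, where $\beta'$ is the sum of the roots of its factors of the second kind. Hence $P$ tends to the projector onto the monomials in forms of the first kind.

Suppose that two different monomials of this type have the same joint eigenvalue. Then $(\Lambda_a,g(z_a))=0$ for all $a$, where
\[
g(u)=\sum_s\frac{d_s\gamma_s}{u-\tau_s}
\]
is a nonzero function with at most $2k$ poles. There are finitely many choices for the integers $d_s$ and the roots $\gamma_s$. Since $g$ has fewer than $2k$ finite zeros, for given $\tau_s$ we get more than $2k$ independent linear conditions on $\Lambda$. The $\tau_s$ supply at most $2k$ parameters, so a generic $\Lambda$ admits no such relation. The spectrum is thus simple at $\hbar=0$, and hence for small $\hbar$.
\end{proof}

The next statement is the eigenvalue formula of \cite{FFR} for $\g^+$. Our proof covers both signs.

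\begin{lemma}\label{bethe}
For any $N$ and $\lambda$, and any critical point $t$ of $\X_{x(\lambda)}$, we have $S_r^\pm(u)v^\pm(t)=s_r(u)v^\pm(t)$. Here $s_r$ is given by {\rm(\ref{miura})} with
\[
\nu(u)=\sum_a\frac{\lambda_a}{u-z_a}-\sum_j\frac{\beta_j}{u-t_j}.
\]
\end{lemma}

\begin{proof}
Suppose first that $N\ge4k$. The Bethe equations are $k$ independent affine equations for $\lambda$, by Cauchy's determinant. So their solutions $(z,\lambda,t)$ form an irreducible variety.

This variety dominates the space of $(z,\lambda)$. To see this, put $\lambda=\Lambda/\hbar^2$, take for the $t_j$ distinct simple zeros of the functions $\sum_a(\Lambda_a,\beta_j)/(t-z_a)$, and apply the implicit function theorem at $\hbar=0$.

By (\ref{off}) and Lemma \ref{simple}, at a generic point of the variety $v^\pm(t)$ lies in a one-dimensional joint eigenspace of the $H_a$ in $\im P$. So $S_r^\pm(u)v^\pm(t)$ is proportional to $v^\pm(t)$. By continuity, these two vectors are linearly dependent at every point of the variety.

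Now let $N$ be arbitrary and $v^\pm(t)\ne0$. Add $4k$ sites $w_l$ carrying the module $M^\pm(0)$, with highest vector $v_0$. The Bethe equations do not change, so the enlarged Bethe vector is an eigenvector. Projecting each $M^\pm(0)$ onto the trivial module shows that its eigenvalue is that of $v^\pm(t)$. In particular the eigenvalue does not depend on $w$.

Multiply the eigenvalue equation by $\prod_{j=1}^k(t_j-w_j)$, and put $w_j=t_j$ for $j\le k$. The vector becomes, up to sign,
\[
v_1\otimes\cdots\otimes v_N\otimes f_{c(1)}v_0\otimes\cdots\otimes f_{c(k)}v_0\otimes v_0^{\otimes3k}.
\]
It is nonzero, it is killed by every $e_i^{(a)}$, and it has weight $-\beta_j$ at the site $t_j$. Formula (\ref{miura}) gives the eigenvalue.
\end{proof}

\begin{proposition}\label{higher}
For every $z\in Z$ and every admissible $\lambda$, the map $U:M^+[\mu]\to M^-[\mu]$ satisfies {\rm(\ref{int})}. So do the maps that it induces on the quotients.
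\end{proposition}

\begin{proof}
\emph{Step 1: vector representations.} Let $V^\pm=L^\pm(\epsilon_1)$. We prove (\ref{int}) on $\Sing(V^+)^{\otimes N}[\mu]$ for all $N$ and all partitions $\mu$. For generic $z$ this space has a basis of Bethe vectors. This is the theorem of Lu, Mukhin and Varchenko \cite{LMV}; for $n=1$ see \cite{ScV}. For a critical point in our sense, Lemma \ref{bethe} and (\ref{U}) give
\begin{equation}\label{onB}
\big(US_r^+(u)-S_r^-(u)U\big)v^+(t)=0 .
\end{equation}

The definition in \cite{LMV} also allows $t_j=t_l$ when $(\beta_j,\beta_l)=0$, and $t_j=z_a$ when $(\beta_j,\lambda_a)=0$. Let $t$ be such a solution. Add $k$ sites, away from $t$ and $z$, carrying Verma modules with weights $\lambda'$. Roots of the same colour are distinct. So for $t'$ near $t$, Cauchy's determinant lets us solve the enlarged Bethe equations for $\lambda'=\lambda'(t')$, with $\lambda'\to0$ as $t'\to t$. Then (\ref{onB}) holds in the enlarged system for generic $t'$.

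The vector $v^+(t')$ is regular at $t$. Indeed, its possible poles there are simple, and their residues contain $[f_{c(j)},f_{c(l)}]=0$ or $f_{c(j)}v_a=0$. Letting $t'\to t$ and removing the extra sites proves (\ref{onB}) for $t$. Hence (\ref{int}) holds for generic $z$, and so for all $z\in Z$.

\emph{Step 2: traces.} Let $Q$ be a polynomial in finitely many values $S_r(u_i)$, with the same coefficients for both signs. By Step 1,
\begin{equation}\label{trace}
\tr\big(Q^+\mid\Sing L^+[\mu]\big)=\tr\big(Q^-\mid\Sing L^-[\mu]\big)
\end{equation}
when all factors are vector representations. Both sides are polynomials in the $(u_i-z_a)^{-1}$, so we may let points coincide. Thus (\ref{trace}) holds when the site $a$ carries $(V^\pm)^{\otimes|\lambda_a|}$, for any partitions $\lambda_a$.

The Laurent coefficients of $S_r(u)$ are linear combinations of its values. The coefficient of $(u-z_a)^{-r}$ is a central element acting at the site $a$. By (\ref{miura}), the eigenvalues of these elements on $L^\pm(\lambda_a)$ do not depend on the sign. They determine the exponents $n-\frac12\pm(\lambda_a+\rho,\epsilon_i)$ of the operator (\ref{miura}), and hence the partition $\lambda_a$. So the projector onto the component of type $(\lambda_1,\dots,\lambda_N)$ is the same polynomial in the $S_r(u_i)$ for both signs.

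The multiplicity of $L^\pm(\lambda_a)$ in $(V^\pm)^{\otimes|\lambda_a|}$ is positive, and by (\ref{U}) it does not depend on the sign. Inserting the projector and dividing by the multiplicities proves (\ref{trace}) for all partitions $\lambda_a,\mu$.

Now fix $\beta_1,\dots,\beta_k$. The tuples of partitions for which $\mu$ is a partition and $M^\pm[\mu]=L^\pm[\mu]$ are Zariski dense in $(\h^*)^N$. Therefore
\begin{equation}\label{trace2}
\tr\big(Q^+P\mid M^+[\mu]\big)=\tr\big(Q^-P\mid M^-[\mu]\big)
\end{equation}
as rational functions of $(z,\lambda)$.

\emph{Step 3.} Let $N\ge4k$ and let $(z,\lambda)$ be generic. By Lemma \ref{simple}, $\im P$ is a sum of joint eigenlines of the $H_a$, and $U$ matches these lines for the two signs. Each line is preserved by $S_r^\pm(u)$. The projector onto a line is a polynomial $\Pi$ in the $H_a$, the same for both signs. Equation (\ref{trace2}) with $Q=\Pi S_r(u)$ shows that $S_r^+(u)$ and $S_r^-(u)$ have equal eigenvalues on matching lines.

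This proves (\ref{int}) for generic $(z,\lambda)$, and by continuity for all $z\in Z$ and all admissible $\lambda$. If $N<4k$, add sites of weight zero and then remove them.
\end{proof}

This completes the proof of Theorem \ref{main}(i).

\subsection{External Field}

We obtain Theorem \ref{main}(ii) by sending an extra site to infinity, as in \cite{Ry2}. The two algebras have the same Weyl group, and it acts on their finite-dimensional modules. We may therefore assume that the real part of some complex multiple of $\chi$ is strictly dominant. Then $(\chi,\beta_I)\ne0$ for all $I\ne\emptyset$.

In the universal model add a site $z_0=1/s$ with exponents $x_{j0}=\xi_j/s$, keeping the same $\Phi$. Let $(z,x,\xi)$ range over the set where $z\in Z$, condition (\ref{A}) holds for the divisors $D_I$ and $D_{I,a}$ with $a\ge1$, and $\xi_I=\sum_{j\in I}\xi_j\ne0$ for all $I\ne\emptyset$.

The remaining denominators of the enlarged operators $T_\pm(s)$ have the form $\pm\xi_I/s+O(1)$ or $1/s-z_a$. So the Laurent coefficients of $T_\pm(s)$ at $s=0$ are regular on this set. The projector $P(s)$ has no pole at $s=0$, because $K=O(1/s)$. We claim that $T_\pm(s)$ has no pole either, and that $P(0)$ is a projector onto $v_0\otimes\F$, where $v_0$ is the highest vector at the new site. It suffices to check this near a point with $z$ real and $x,\xi$ positive.

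At $s=0$ the Bethe equations become
\begin{equation}\label{tw}
\partial_{t_j}\log\X_x=\xi_j .
\end{equation}
The function $\log|\X_x|-\sum_j\xi_jt_j$ is strictly concave on each real chamber. It has a nondegenerate maximum in each chamber where all $t_j>\min_az_a$. This gives $N(N+1)\cdots(N+k-1)=\dim\F$ solutions, which persist for nearby parameters.

Their vectors $v(t)$ are independent. To see this, write $t_j-z_a$ as a sum of differences along the word $J_a$ that contains $j$. Each difference cancels one denominator of $\omega_J$, and so detaches a set $I$ of variables from the site $a$. By (\ref{tw}),
\[
1=\frac1{\xi_I}\sum_{i\in I}\Big(\sum_{l\notin I}\frac{x_{il}}{t_i-t_l}+\sum_b\frac{x_{ib}}{t_i-z_b}\Big).
\]
Multiplying by this identity turns the detached term into a combination of logarithmic $k$-forms. Hence $t_jv(t)=X_jv(t)$, with matrices $X_j$ that do not depend on the solution. The $v(t)$ are thus eigenvectors with distinct joint eigenvalues.

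These solutions extend to critical points of the enlarged system for small $s$. Their number equals the rank of $P(s)$. Their Bethe vectors tend to the basis $v_0\otimes v(t)$ of $v_0\otimes\F$, and the values $\Phi^{\pm1}$ have finite limits. Since $T_\pm=T_\pm P$, the claim follows. By (\ref{T}), $T_+(0)$ and $T_-(0)$ restrict to mutually inverse operators on $v_0\otimes\F$.

Now put $x=x^0$ and $\xi_j=(\beta_j,\chi)$. The new site then has weight $\lambda_0=-\chi/s$. By Proposition \ref{higher}, for small $s\neq0$ the induced map $U(s)$ satisfies (\ref{int}) on $M^\pm(\lambda_0)\otimes L^\pm$.

In a PBW basis the matrix of $X^{(0)}$ is affine in $1/s$. So $X^{(0)}(u-z_0)^{-r}$ has a limit as $s\to0$, and this limit sends $v_0$ to $\delta_{r1}\chi(X)v_0$. Comparing with (\ref{ev}), the limit of $S_r^\pm(u)$ preserves $v_0\otimes L^\pm$ and acts there as $S_r^\pm(u;\chi)$. The restriction of $U(0)$ to $v_0\otimes L^+[\mu]$ is the required isomorphism. Theorem \ref{main} is proved.

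\subsection{Eigenvalues and Eigenvectors}

For $\g^+$, statements (a)--(d) below are known. Cyclicity, the correspondence with opers and simplicity at real points are proved in \cite[Main Theorem and Section 3.1]{Ry} for $\chi=0$. Cyclicity and simplicity for regular $\chi$ are proved in \cite{FFRy}. The Frobenius property is proved in \cite{Lu}. The dual Lie algebra is $sp(2n)$, whose opers are the formally self-adjoint operators of order $2n$. Theorem \ref{main} transfers all of these statements to $\g^-$.

\begin{corollary}
Let $\lambda_1,\dots,\lambda_N,\mu$ be partitions and let $z\in Z$ be arbitrary.

{\rm(a)} The $osp(1|2n)$ Gaudin algebra has a cyclic vector in $\Sing L^-[\mu]$, and its image is a Frobenius algebra. Every joint eigenspace is one-dimensional.

{\rm(b)} The map from the joint eigenvalues $s_r(u)$ to $\partial_u^{2n}+\sum_rs_r(u)\partial_u^{2n-r}$ is a bijection onto the set of formally self-adjoint Fuchsian operators of this form with the following properties. They have no finite singular points other than the $z_a$. Their exponents at $z_a$ are $n-\frac12\pm(\lambda_a+\rho,\epsilon_i)$. All their solutions are rational, and the degrees of the solutions at infinity are $n-\frac12\pm(\mu+\rho,\epsilon_i)$.

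{\rm(c)} For real $z$, and for generic complex $z$, the algebra is diagonalizable with simple spectrum. For real $z$ the eigenvalues of the $H_a$ are real.

{\rm(d)} If $\chi$ is orthogonal to no root, then {\rm(a)} holds on every weight space of $L^-$ in the field $\chi$. If $z$ and $\chi$ are also real, the algebra is diagonalizable there with simple spectrum.
\end{corollary}

Parts (a) and (d) prove Lu's conjecture for the $osp(1|2n)$ Gaudin model, both periodic and with a regular Cartan twist.

Theorem \ref{main} also shows that $v^-(t)\ne0$ exactly when $v^+(t)\neq0$, and that the Bethe vectors span in one model exactly when they span in the other. For $n=1$, nonzero $\lambda_a$ and generic $z$, they form a basis in the $sl(2)$ model \cite{ScV}. So the eigenvectors and eigenvalues found in \cite{LS} are then complete, for all spins.

As an illustration take $N=3$ and $\lambda_a=\mu=\epsilon_1$. Then $\Omega_{ab}=\pm(R_{ab}-Q_{ab})$, where $R$ is the flip and $Q$ is the contraction, with $Q^2=(1\pm2n)Q$. Use the basis of three intertwiners $V\to V^{\otimes3}$ in which two legs are contracted. In this basis $y_1\Omega_{23}+y_2\Omega_{13}+y_3\Omega_{12}$ has the matrix
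\[
X^\pm=-2n\operatorname{diag}(y_1,y_2,y_3)\pm
\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}d,
\]
where $d=\operatorname{diag}(y_2-y_3,\,y_3-y_1,\,y_1-y_2)$. For each $H_a$, the matrix $d$ is proportional to $d_0=\operatorname{diag}(z_2-z_3,\,z_3-z_1,\,z_1-z_2)$.

Let $\Gamma$ be the Gram matrix for $\g^+$, with $2n+1$ on the diagonal and $1$ elsewhere. Then $\Gamma X^+=(X^+)^{\mathsf T}\Gamma$ and $(X^+)^{\mathsf T}=d_0X^-d_0^{-1}$. So $d_0^{-1}\Gamma$ conjugates the two models, and it is invertible on all of $Z$. No constant matrix does so. Indeed, the product of the singlet projectors for the pairs $12$ and $23$ has trace $(1\pm2n)^{-2}$, which depends on the sign.

\section{Knizhnik-Zamolodchikov Equation}

The same tools extend the integral representation of \cite{LS} to all $n$ and show that it is complete. After Section 3.3, the argument is the one used for Lie algebras \cite{SV,ESV}.

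Let $\lambda_a,\mu$ be partitions and let $\kappa\notin\mathbb Q$. For a flat family $\gamma(z)$ of twisted cycles put
\begin{equation}\label{Psi}
\Psi_\gamma(z)=\prod_{a<b}(z_a-z_b)^{(\lambda_a,\lambda_b)/\kappa}\int_{\gamma(z)}\Phi(t)^{1/\kappa}\,v^-(t)\,dt_1\cdots dt_k .
\end{equation}
Each $\omega_J$ is invariant under a simultaneous translation of $z_a$ and the $t_j$ with $j\in J_a$. So $\partial_{z_a}v=-\sum_j\partial_{t_j}v_{a,j}$, and (\ref{off}) gives
\[
(\kappa\partial_{z_a}-H_a^\circ)(\Phi^{1/\kappa}v)=-\kappa\sum_j\partial_{t_j}(\Phi^{1/\kappa}v_{a,j}).
\]
Hence $\kappa\,\partial_{z_a}\Psi_\gamma=H_a\Psi_\gamma$.

By homogeneity, $\sum_{j,a}\partial_{t_j}\big((t_j-z_a)v_{a,j}\big)=0$. So (\ref{Kv}) shows that $\Phi^{1/\kappa}Kv\,dt$ is exact. Thus $K\Psi_\gamma=0$, and $\Psi_\gamma$ takes values in $\Sing L^-[\mu]$.

The residues $x^0(D)/\kappa$ are never positive integers. By \cite{ESV}, the twisted cohomology in degree $k$ is then the space of logarithmic $k$-forms modulo the forms $\eta\wedge\omega$, with $\omega$ logarithmic. Identify $\F$ with the dual of the space of logarithmic $k$-forms by means of the basis $\omega_Jdt$. The integrals $\int_\gamma\Phi^{1/\kappa}v\,dt$ then fill the annihilator of the forms $\eta\wedge\omega$.

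For generic $x$ this annihilator contains $\im P$, because $\im P$ is spanned by evaluations at zeros of $\eta$. By continuity it contains $\im P$ at $x=x^0$. Since $\pi_-(\im P)=\Sing L^-[\mu]$, every initial value is attained. We have proved the following.

\begin{proposition}
For $\kappa\notin\mathbb Q$, every solution of the $osp(1|2n)$ KZ equation with values in $\Sing L^-[\mu]$ is of the form {\rm(\ref{Psi})}.
\end{proposition}

\section{Conclusion}

We have shown that multiplication by the master function is an isomorphism between the $so(2n+1)$ and $osp(1|2n)$ Gaudin models at every configuration of distinct points. It is defined whether or not the Bethe vectors span. It gives the whole spectrum of the graded model, and shows that this spectrum is real and simple at real points although the modules are not unitarizable.

We have not treated nonzero external fields that are orthogonal to a root, nor rational values of $\kappa$. The construction also depends on the odd simple root being non-isotropic. For an isotropic root the master function is symmetric in the corresponding variables, so it cannot change their statistics.

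\begin{thebibliography}{99}
\small
\bibitem{Ga} M. Gaudin, J. Physique 37 (1976) 1087.
\bibitem{SV} V. Schechtman and A. Varchenko, Invent. Math. 106 (1991) 139.
\bibitem{BF} H. Babujian and R. Flume, Mod. Phys. Lett. A9 (1994) 2029.
\bibitem{FFR} B. Feigin, E. Frenkel and N. Reshetikhin, Commun. Math. Phys. 166 (1994) 27.
\bibitem{RV} N. Reshetikhin and A. Varchenko, \emph{Quasiclassical asymptotics of solutions to the KZ equations}, hep-th/9402126.
\bibitem{MV} E. Mukhin and A. Varchenko, \emph{Multiple orthogonal polynomials and a counterexample to Gaudin Bethe Ansatz Conjecture}, math/0501144.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, J. Amer. Math. Soc. 22 (2009) 909.
\bibitem{FFRy} B. Feigin, E. Frenkel and L. Rybnikov, Duke Math. J. 155 (2010) 337.
\bibitem{Ry} L. Rybnikov, \emph{A proof of the Gaudin Bethe Ansatz conjecture}, arXiv:1608.04625.
\bibitem{Lu} K. Lu, \emph{Perfect integrability and Gaudin models}, SIGMA 16 (2020) 132.
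\bibitem{BM} T. Brzezi\'nski and A. J. Macfarlane, \emph{On integrable models related to the $osp(1,2)$ Gaudin algebra}, hep-th/9312099.
\bibitem{LS} A. Lima-Santos, \emph{$osp(1|2)$ off-shell Bethe ansatz equations}, solv-int/9809003.
\bibitem{KM} P. P. Kulish and N. Manojlovi\'c, \emph{Creation operators and Bethe vectors of the $osp(1|2)$ Gaudin model}, nlin/0103010.
\bibitem{LM} K. Lu and E. Mukhin, Ann. Henri Poincar\'e 22 (2021) 4087.
\bibitem{MN} A. Molev and M. Nurcombe, \emph{Segal--Sugawara vectors for orthosymplectic Lie superalgebras}, Lett. Math. Phys.
\bibitem{MNR} A. Molev, M. Nurcombe and E. Ragoucy, \emph{Harish-Chandra images of orthosymplectic Sugawara operators and Casimir elements}, arXiv:2607.06926.
\bibitem{Tak} \emph{The center and the Harish-Chandra homomorphism for $\ell$-Takiff superalgebra $\mathfrak{osp}(1|2n)_\ell$}, arXiv:2612.26467.
\bibitem{CL} W. K. Cheong and N. Lam, \emph{Bethe algebras for unitarizable modules over classical Lie (super)algebras and a duality}, arXiv:2505.19661.
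\bibitem{CCL} B. Cao, W. K. Cheong and N. Lam, \emph{The Gaudin model and the super Bethe ansatz for unitarizable modules over the general linear Lie (super)algebra}, arXiv:2609.14176.
\bibitem{RS} V. Rittenberg and M. Scheunert, Commun. Math. Phys. 83 (1982) 1.
\bibitem{Zh} R. B. Zhang, Lett. Math. Phys. 25 (1992) 317.
\bibitem{CDFV} D. Cohen, G. Denham, M. Falk and A. Varchenko, Canad. J. Math. 63 (2011) 1038.
\bibitem{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, arXiv:1207.0553.
\bibitem{BBM} P. Belkale, P. Brosnan and S. Mukhopadhyay, Michigan Math. J. 68 (2019) 801.
\bibitem{MHT} S.-J. Matsubara-Heo and S. Telen, \emph{Twisted cohomology and likelihood ideals}, arXiv:2301.13579.
\bibitem{Kac} V. G. Kac, Adv. Math. 26 (1977) 8.
\bibitem{Mo} A. Molev, \emph{Sugawara Operators for Classical Lie Algebras}, Amer. Math. Soc., 2018.
\bibitem{OT} P. Orlik and H. Terao, Invent. Math. 120 (1995) 1.
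\bibitem{V} A. Varchenko, \emph{Bethe ansatz for arrangements of hyperplanes and the Gaudin model}, math/0408001.
\bibitem{ESV} H. Esnault, V. Schechtman and E. Viehweg, Invent. Math. 109 (1992) 557.
\bibitem{LMV} K. Lu, E. Mukhin and A. Varchenko, \emph{On the Gaudin model associated to Lie algebras of classical types}, arXiv:1512.08524.
\bibitem{ScV} I. Scherbak and A. Varchenko, \emph{Critical points of functions, $sl_2$ representations, and Fuchsian differential equations with only univalued solutions}, math/0112269.
\bibitem{Ry2} L. Rybnikov, Funct. Anal. Appl. 40 (2006) 188.
\end{thebibliography}

\end{document}
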